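\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\cH}{\mathcal H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem{example}[prop]{Example}

\title[Manifolds that are stationary at one point]{Isometries and structure of compact pseudo-Riemannian manifolds that are stationary at one point}
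\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a compact pseudo-Riemannian manifold of index $p$ whose Killing fields span a timelike $p$-plane at one point. We show that the non compactness of its isometry group is carried by an ideal of Killing fields acting locally freely on all of $M$, with nondegenerate orbits, and that the universal cover is an amalgamated product. If the $p$-plane is tangent to an orbit of a compact group, the group of components acts on a toral factor and is arithmetic-by-abelian up to finite groups. This extends to every signature a theorem of Piccione and Zeghib, and amends it in the Lorentzian case.
\end{abstract}

\maketitle

\section{Introduction}

\subsubsection*{Model examples}
Let $E$ be a connected Lie group with a bi-invariant pseudo-Riemannian metric, and let $\Lambda$ be a cocompact lattice. Left translations act isometrically on $E/\Lambda$, and so do the isometric automorphisms preserving $\Lambda$. In a frame of right invariant fields, each of these maps has constant derivative. For $E=\R^k$ with a quadratic form $q$ one gets a flat torus, whose group of components is $\mathrm O(q,\Z)$. The groups $\SL(2,\R)$ and the oscillator groups give further Lorentzian models.

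Higher signatures offer many more. Give $\R^3\oplus\Lambda^2\R^3$ the two-step nilpotent bracket $[x,y]=x\wedge y$, and pair the two summands by the wedge product. The result is a nilmanifold of signature $(3,3)$ on which $\SL(3,\Z)$ acts isometrically.

\subsubsection*{Non compact isometry groups}
Connected isometry groups of compact Lorentz manifolds were classified by Adams and Stuck \cite{AS} and Zeghib \cite{Ze}, after work of Zimmer \cite{Zi} and Gromov \cite{Gr}. Piccione and Zeghib \cite{PZ} studied the group of components $\Gamma=\Iso(M,g)/\Iso_0(M,g)$. Their main theorem concerns a compact Lorentz manifold with $\Gamma$ infinite and with a somewhere timelike Killing field. It asserts that $\Gamma$ lies in a group $\mathrm O(q,\Z)$, and that $M$, after a finite cover and a change of metric, is a product or an amalgamated product with a flat Lorentz torus.

Later, Frances classified closed Lorentz $3$-manifolds with non compact isometry group \cite{F1}, and described Lorentzian isometry groups containing a closed subgroup of exponential growth \cite{F2}. In higher signature, the closest results we know treat simple groups (Gromov \cite{Gr}, Quiroga-Barranco \cite{QB}) or transitive groups (Baues, Globke and Zeghib \cite{BG,BGZ1,BGZ2}). Here neither the signature, nor the group, nor the codimension of its orbits is restricted.

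\subsubsection*{Results}
Throughout, $(M,g)$ is a compact connected $C^\infty$ pseudo-Riemannian manifold of index $p\ge1$. The Lie algebra $\fg$ of a closed group $G\subset\Iso(M,g)$ is viewed as an algebra of Killing fields, with $\Ad_fX=f_*X$. We write $\fg(x)\subset T_xM$ for its set of values at $x$.

\begin{defin}
The group $G$ is \emph{timelike at $x$} if $\fg(x)$ contains a negative definite subspace of dimension $p$. The manifold is \emph{somewhere stationary} if $\Iso(M,g)$ is timelike at some point.
\end{defin}

For $p=1$ this is the hypothesis of \cite{PZ}. It also holds for all homogeneous manifolds.

\begin{theo}\label{main}
Let $G\subset\Iso(M,g)$ be a closed subgroup which is timelike at some point. There are $\Ad(G)$-invariant ideals $\fz\subset\fe$ of $\fg$ with the following properties.
\begin{itemize}
\item[(a)] At every point of $M$, the action of $\fe$ is locally free and its orbit is nondegenerate. The ideal $\fz$ is abelian, its orbits are isotropic, and $\Ad(G)$ is bounded on it.
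\item[(b)] $G$ preserves a smooth Riemannian metric on the distribution $\cH=\fe^\perp$. In particular, $\Ad:G\to\GL(\fe)$ is proper.
\item[(c)] The distribution $\cH\oplus\fz$ is integrable, with totally geodesic leaves. Let $E$ be the simply connected group of $\fe$, and $Z\subset E$ the connected subgroup of $\fz$. Then the universal cover of $M$ is equivariantly diffeomorphic to the amalgamated product $E\times_ZL$, where $L$ is a lifted leaf.
\end{itemize}
\end{theo}

So the derivative of $f\in G$ is everywhere the direct sum of the constant map $\Ad_f|_\fe$ and a Euclidean isometry. Timelike planes of dimension $p-1$ would not suffice: already for $p=1$, the isometry group can be infinite and discrete \cite{F1}.

\begin{cor}\label{simply}
Let $(M,g)$ be somewhere stationary. If every linear representation of $\pi_1(M)$ has finite image, then $\Gamma$ is finite. If $\pi_1(M)$ is finite and $p\le2$, then $\Iso(M,g)$ is compact. The last statement fails for $p=3$.
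\end{cor}

For simply connected $M$, the finiteness of $\Gamma$ is due to Gromov \cite{Gr} for all analytic metrics. Compactness was proved in \cite{PZ} for $p=1$, and in \cite{BGZ2} for homogeneous manifolds with $p\le2$.

Tori appear when a compact group is timelike at some point. For a somewhere stationary manifold this is automatic if $\Iso_0(M,g)$ is compact, or if the $p$ Killing fields commute, hence always for $p=1$. A subgroup of $\GL(k,\Z)$ is called \emph{arithmetic} if it has finite index in the integer points of its Zariski closure. \emph{Commensurable} will mean isomorphic up to finite index and finite kernel.

\begin{theo}\label{toral}
Assume that $\Gamma$ is infinite and that a compact group of isometries is timelike at some point. Then there are a torus $T=\T^k$ of isometries, acting locally freely, and a group $N\supset T$ of isometries normalizing it, with $N\cdot\Iso_0(M,g)$ of finite index in $\Iso(M,g)$, such that the following holds. Let $W\subset\GL(k,\Z)$ be the image of $N$, and $T_0$ the largest subtorus fixed pointwise by $W$.
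\begin{itemize}
\item[(a)] $N$ preserves a Riemannian metric on the orbifold $M/T$, and a connection on $M\to M/T$ with curvature in the Lie algebra of $T_0$. The orbits of $T_0$ are isotropic.
\item[(b)] $M$ is $T$-equivariantly diffeomorphic to $T\times_FL$, where $L$ is compact, $F\subset T$ is a closed subgroup with identity component $T_0$, and $\dim T/F\ge2$.
\item[(c)] $\Gamma$ is commensurable with $W$, and $W$ has a normal arithmetic subgroup with finitely generated abelian quotient. In particular, $\Gamma$ is finitely presented.
\end{itemize}
If $T_0$ is trivial, then $W$ is arithmetic and $L$ can be taken horizontal.
\end{theo}

In Lorentzian signature we obtain normal forms for the given metric.

\begin{theo}\label{lorentz}
Let $(M,g)$ be Lorentzian, with a somewhere timelike Killing field and with $\Gamma$ infinite. Then $\Gamma$ is commensurable with $\mathrm O(q,\Z)$ for a Lorentz form $q$ on the Lie algebra $\ft$ of $T$, and one of the following holds.
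\begin{itemize}
\item[(i)] $M$ is finitely covered by $T\times L$. There is a splitting $\ft=\fe\oplus\fe'$ such that $g$ lifts to a warped product $w\,q|_\fe+\hat g$ on $\fe\times(\fe'\times L)$, with $\hat g$ Riemannian.
\item[(ii)] $T=\T^{r+2}$, the group $\Gamma$ is commensurable with $\Z^r$, and
\[g=w\,(2\omega_0\omega_{r+1}+\omega_1^2+\dots+\omega_r^2)+w'\omega_0^2+\bar g.\]
Here $(\omega_0,\dots,\omega_{r+1})$ is a connection form, written in a real basis of $\ft$, the forms $\omega_0,\dots,\omega_r$ are closed, and $\bar g$ is a Riemannian metric on $M/T$.
\end{itemize}
The coefficients $w>0$ and $w'$ are functions on $M/T$.
\end{theo}

Section~\ref{sec:ex} shows that three natural strengthenings are false. Compactness cannot be dropped in Theorem~\ref{toral}. The group $W$ need not be arithmetic when $p=2$. In case (ii), an isometry need not come from an amalgamated \emph{metric} product, whatever new metric is chosen. This last point corrects \cite[Lemma 9.2 and Theorem 9.3]{PZ}, and we also give a counterexample to \cite[Proposition 4.1]{PZ}. Our proofs use no result of \cite{PZ}. We do not determine $\Gamma$ when no compact group is timelike.

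The proof of Theorem~\ref{main} runs as follows. The ideal $\fe$ is defined in Section~\ref{sec:prel} by means of the Gauss map, a tool used in \cite{Zi,Gr,PZ}. Section~\ref{sec:reg} produces an open set $U$ on which $G$ is equicontinuous across the $\fe$-orbits. In Section~\ref{sec:kill} we construct additional Killing fields on the universal cover of $U$. Section~\ref{sec:bdry} follows their jets up to a boundary point of $U$, and shows by recurrence that there is no such point.

\section{Preliminaries}\label{sec:prel}

We use freely that a Killing field is determined by its $1$-jet at a point, and that the isometry group of a connected manifold acts properly on its frame bundle \cite{Ko}. Until the end of Section~\ref{sec:bdry}, $G$ is as in Theorem~\ref{main}.

\subsection{Linear dynamics}
Let $H\subset\mathrm{Aut}(\fg)$ be the real Zariski closure of $\Ad(G)$. Let $J$ be the subgroup generated by the one-parameter subgroups of $H$ that are unipotent or diagonalizable over $\R$, and let $\fj$ be its Lie algebra. By the Levi decomposition, $J$ is closed and normal and $H/J$ is compact. An algebraic representation of $J$ with bounded image is trivial.

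\begin{lem}\label{bounded}
In an algebraic representation of $H$, a vector with bounded $G$-orbit is fixed by $J$.
\end{lem}
\begin{proof}
These vectors form a subspace on which $G$ preserves a Euclidean norm. Both the subspace and the norm are preserved by $H$.
\end{proof}

Let $\fs$ be the span of all $BX$ with $B\in\fj$ and $X\in\fg$. Let $\ff$ be the space of $J$-fixed vectors, and put $\fz=\fs\cap\ff$. As $H$ acts on $\fg/\fs$ through a compact group, we can choose an $H$-invariant subspace $\fe\supset\fs$ with
\begin{equation}\label{defe}
\fg/\fs=\fe/\fs\ \oplus\ (\fs+\ff)/\fs .
\end{equation}
Any such choice will do. These four subspaces are $H$-invariant, hence ideals, and $\fe+\ff=\fg$, $\fe\cap\ff=\fz$. Since $\fj$ consists of derivations and is normalized by $\ad\,\fg$, we have
\[[\fs,\ff]=0,\qquad \ad\,\fs\subset\fj .\]

\subsection{The Gauss map}
For $x\in M$ put $q_x(X,Y)=g(X(x),Y(x))$, a symmetric form on $\fg$. The set of these forms is compact and $G$-invariant. By Lemma~\ref{bounded}, \emph{every $B\in\fj$ is skew for every $q_x$}. Consequently $q_x(\fs,\ff)=0$. This already gives the assertions on $\fz$ in Theorem~\ref{main}(a).

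The next lemma is a variant of the results on nil-invariant forms in \cite{BG,BGZ1}. Here $\fj$ may contain outer derivations.

\begin{lem}\label{inv}
For $x\in M$, $X,Y\in\fg$ and $v\in\fs$ we have
\[q_x([Y,X],v)+q_x(X,[Y,v])=0.\]
\end{lem}
\begin{proof}
Let $\mathcal Q$ be the complex span of the restrictions of the $q_x$ to $\fg\times\fs$. The group $G$ is bounded on $\mathcal Q$, so $\fg$ acts through an algebra $\mathfrak u$ of skew-Hermitian operators. We must prove $\mathfrak u=0$. We complexify everything.

For $q\in\mathcal Q$ and $B\in\fj$, the form $q(X,BY)$ is skew in $X,Y$. Taking $B=\ad_v$ gives $(Y\cdot q)(Y,v)=0$ for all $v\in\fs$. By polarization,
\begin{equation}\label{polar}
(Y\cdot q)(X,\cdot)=-(X\cdot q)(Y,\cdot).
\end{equation}
Let $\mathfrak c\subset\fg$ be the preimage of a Cartan subalgebra of $\mathfrak u$, and lift the root vectors to $X_\alpha\in\fg$. Let $q$ be a weight vector of weight $\mu\ne0$. For $Y\in\mathfrak c$ we get $\mu(Y)q(Y,\cdot)=0$, so $q(\mathfrak c,\cdot)=0$. If $\alpha\neq-\mu$, the same holds for $X_\alpha\cdot q$, and \eqref{polar} gives $q(X_\alpha,\cdot)=0$. Thus $q$ has rank at most one.

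Each form $q(X,BY)$ is then skew of rank at most one, hence zero. So $q=0$. Therefore all weights vanish, and $\mathfrak u=0$.
\end{proof}

\section{The regular set}\label{sec:reg}

Call $x$ \emph{regular} if $q_x$ induces a perfect pairing between $\fg/\ff=\fe/\fz$ and $\fs$. Regular points form an open invariant set. At such a point $q_x|_\fe$ is nondegenerate: a vector in its kernel lies in $\fz\subset\fs$ and is orthogonal to $\fe+\ff=\fg$, so it vanishes.

\begin{lem}\label{start}
There is a point $x_0$ such that $\overline{Gx_0}$ consists of regular points, and $G$ preserves a continuous Euclidean norm on $\cH=\fe^\perp$ over $\overline{Gx_0}$.
\end{lem}
\begin{proof}
The set where $G$ is timelike is open. There $\fg(x)^\perp$ is positive definite, so $\fg(x)$ is nondegenerate and $\ker q_x$ is the isotropy algebra. Choose $x_0$ in this set, with $\dim\fg(x)$ constant near $x_0$.

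Let $v\in\fs\cap\ker q_{x_0}$. By Lemma~\ref{inv} this intersection is an ideal, so $\nabla v(x_0)$ vanishes on $\fg(x_0)$. Its image lies in $\fg(x_0)$, since $v$ is a section of the subbundle $\fg(\cdot)$ vanishing at $x_0$. Being skew, it is zero. Hence $v=0$. If now $q_{x_0}(X,\fs)=0$, then $BX\in\fs\cap\ker q_{x_0}=0$ for all $B\in\fj$, that is, $X\in\ff$. So $x_0$ is regular.

For $x\in\overline{Gx_0}$, the form $q_x$ lies in the compact orbit $H\cdot q_{x_0}$. So $x$ is regular, $G$ is timelike at $x$, and $\dim\fg(x)$ does not depend on $x$. We have $\cH_x\cong\fg(x)/\fe(x)\oplus\fg(x)^\perp$. On the first summand take the quotient of an $H$-invariant Euclidean norm on $\fg/\fe$, and on the second take $g$.
\end{proof}

Let $U$ be the union of the components of the regular set that meet $Gx_0$. On $U$, let $\omega$ be the $\fe$-valued $1$-form with kernel $\cH$ such that $\omega(X)=X$ for $X\in\fe$. It satisfies $f^*\omega=\Ad_f\,\omega$. Let $P\to U$ be the bundle of $g$-orthonormal frames of $\cH$.

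\begin{lem}\label{equi}
If $C\subset P$ is compact, then $G\cdot C$ is relatively compact in $P$.
\end{lem}
\begin{proof}
We adapt the argument of van Dantzig and van der Waerden on isometry groups of metric spaces to Molino's transverse parallelism \cite{Mo}. Define a connection on $\cH$ by projecting $\nabla$ in the directions of $\cH$, and by the Lie derivative along the fields of $\fe$. It is metric and $G$-invariant. Its connection form and the solder form of $\cH$ make up a $G$-invariant vector-valued form $\varpi$ on $P$. The kernel of $\varpi$ is tangent to the $E$-orbits, and $(\omega,\varpi)$ is a parallelism.

Let $D_\delta(u)$ be the set of endpoints of paths issued from $u\in P$ with $\omega=0$ and $\int|\varpi|<\delta$. Let $d(u)\in(0,\infty]$ be the supremum of the $\delta$ for which $D_\delta(u)$ is relatively compact. The function $d$ is $G$-invariant. Fix a compact neighborhood $E_1$ of $1$ in $E$. Any path can be made tangent to $\ker\omega$ by multiplying it by a path in $E$, so $E_1D_\epsilon(u)$ is a neighborhood of $u$. On it, $d$ differs from $d(u)$ by at most $\epsilon$. Thus $d$ is continuous. A finite cover by such neighborhoods shows that $D_\delta(C)$ is relatively compact whenever $C$ is compact and $\delta<\min_Cd$.

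Suppose that $Gu$ is relatively compact and $\delta<d(u)$. Then $G\cdot E_1D_\delta(u)\subset D_\delta(\overline{Gu})$ is relatively compact. Since $d$ is continuous and positive, the set of such $u$ is open and closed. By Lemma~\ref{start} it meets every component of $P$. So every point of $P$ has a neighborhood whose $G$-saturation is relatively compact.
\end{proof}

\begin{lem}\label{curv}
On $U$ we have $[\cH,\cH]\subset\cH\oplus\fz$.
\end{lem}
\begin{proof}
The tensor $(h,h')\mapsto\omega([h,h'])$ on $\cH$ is $G$-equivariant. By Lemma~\ref{equi} its values have bounded $G$-orbits. By Lemma~\ref{bounded} they lie in $\fe\cap\ff=\fz$.
\end{proof}

\section{Killing fields on the universal cover}\label{sec:kill}

Let $\widetilde U$ be the universal cover of a component of $U$, with deck group $\pi$. Let $\fa$ be the Lie algebra of vector fields $\xi$ on $\widetilde U$ which are tangent to the $\fs$-orbits, preserve $\cH$, and satisfy $[\xi,X]=BX$ on $\fe$ for some $B\in\fj$. The element $B$ is unique, because $\fe+\ff=\fg$. Let $\fr\subset\fa$ be the ideal defined by $B=0$. It plays the role of the algebra which Gromov's centralizer theorem \cite{Gr} provides for analytic metrics.

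\begin{lem}\label{killing}
The elements of $\fa$ are Killing fields. For each $x\in\widetilde U$, the map $\xi\mapsto(B,\omega(\xi(x)))$ is a linear isomorphism $\fa\to\fj\oplus\fs$. If $\xi(x)=0$, then $\nabla\xi(x)$ vanishes on $\cH_x$ and equals $-B$ on $\fe(x)\cong\fe$.
\end{lem}
\begin{proof}
In terms of $y=\omega(\xi):\widetilde U\to\fs$, the conditions defining $\fa$ read
\begin{equation}\label{ode}
dy=[y,\omega]-B\omega .
\end{equation}
Graphs of solutions are the integral manifolds of the distribution on $\widetilde U\times\fs$ spanned by $\cH$ and the fields $\hat X=(X,[y,X]-BX)$, $X\in\fe$. As $B$ is a derivation, $X\mapsto\hat X$ preserves brackets. Moreover $\fe$ preserves $\cH$, and $\hat X=(X,0)$ for $X\in\fz$. By Lemma~\ref{curv} the distribution is involutive. Equation \eqref{ode} is affine in $y$, so it has a unique global solution for each initial value.

Write $\xi=\sum y^iv_i$ in a basis of $\fs$. The $v_i$ are Killing, so for any tangent vector $u$ at $x$,
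\[g(\nabla_u\xi,u)=q_x\big(dy(u),\omega(u)\big)=q_x\big((\ad_{y(x)}-B)\omega(u),\omega(u)\big)=0,\]
because $\ad_{y(x)}-B\in\fj$. The last assertion is \eqref{ode} at a zero of $y$.
\end{proof}

\begin{lem}\label{lattice}
The algebra $\fr$ generates a group $R$ of isometries of $\widetilde U$, and $\pi$ is a cocompact lattice in the Lie group $Q=\overline{\pi R}\subset\Iso(\widetilde U)$.
\end{lem}
\begin{proof}
Let $r\in\fr$, and let $v\in\fs$ agree with $r$ at $x$. As $r$ commutes with $v$, the two fields have the same trajectory through $x$. So $r$ is complete. Both flows move frames of $\cH$ along this trajectory by parallel transport for the connection of Lemma~\ref{equi}.

Consider a frame at $x$ consisting of a basis of $\fe(x)$ and a frame $u$ of $\cH_x$. The group $R$ preserves the fields of $\fe$ and keeps $u$ in its $E$-orbit. By Lemma~\ref{equi}, the $R$-orbit of this frame is relatively compact modulo $\pi$. Since $\pi$ normalizes $R$ and isometries act properly on frames, $\pi\backslash Q$ is compact.
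\end{proof}

\section{From one point to the whole manifold}\label{sec:bdry}

\begin{prop}\label{all}
We have $U=M$.
\end{prop}
\begin{proof}
Otherwise there is a smooth path $c:[0,1]\to M$ with $c(t)\in U$ for $t<1$ and $x_1=c(1)\notin U$. We shall show that $x_1$ is regular. This is absurd, because $U$ is a union of components of the regular set.

Let $b(t)$, $0\le t\le1$, be a parallel orthonormal frame along $c$. For $t<1$, lift $c$ and $b$ to $\widetilde U$. For a Killing field $\xi$ on $\widetilde U$, let $j_t(\xi)$ be the jet $(\xi,\nabla\xi)$ at $c(t)$, read in $b(t)$. The identity $\nabla_u\nabla\xi=\mathrm{Riem}(u,\xi)$ makes it a solution of a linear differential equation with continuous coefficients on $[0,1]$. Hence $j_t$ converges, as $t\to1$, to an \emph{injective} linear map $j_1$.

\smallskip
\emph{Step 1. If $r\in\fr$ and $j_1(r)=(0,A)$, then $\exp(\R A)$ is relatively compact.}
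The solder form and the Levi-Civita connection parallelize the orthonormal frame bundle. A jet $j$ defines a constant vector field there. Let $\Phi_j$ be its time-one map, where defined. These maps commute with isometries, and $\exp(\xi)\,b(t)=\Phi_{j_t(\xi)}b(t)$ for every complete Killing field $\xi$.

By Lemma~\ref{lattice}, Poincar\'e recurrence applies to right multiplication by $\exp(\R r)$ on $\pi\backslash Q$. So there are arbitrarily small $\xi_i\to\xi$ in the Lie algebra of $Q$, times $\tau_i\to\infty$ and $\gamma_i\in\pi$ such that
\[\exp(\xi)\exp(\tau_ir)=\gamma_i\exp(\xi_i).\]
Apply both sides to $b(t)$ and project to the frame bundle of $M$:
\[\Phi_{\tau_ij_t(r)}\Phi_{j_t(\xi)}b(t)=\Phi_{j_t(\xi_i)}b(t).\]
For small $\xi$ and $\xi_i$, the maps $\Phi_{j_1(\xi)}$ and $\Phi_{j_1(\xi_i)}$ are defined at $b(1)$. The map $\Phi_{\tau_ij_1(r)}$ is right multiplication by $\exp(\tau_iA)$, so it is defined everywhere. We may therefore fix $i$ and let $t\to1$:
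\[\big(\Phi_{j_1(\xi)}b(1)\big)\exp(\tau_iA)=\Phi_{j_1(\xi_i)}b(1).\]
Thus $\exp(\tau_iA)\to1$, which proves the claim. In particular, if $A$ is nilpotent then $r=0$.

\smallskip
\emph{Step 2. For $B\in\fj$, let $\xi_{B,t}$ be the element of $\fa$ over $B$ that vanishes at $c(t)$. It stays bounded as $t\to1$.}
If not, a sequence of normalized fields $\xi_{B,t}/\|\xi_{B,t}\|$ converges to some $r\in\fr$, $r\neq0$, with $j_1(r)=(0,A)$. By Lemma~\ref{killing}, the eigenvalues of $\nabla\xi_{B,t}$ at $c(t)$ do not depend on $t$. So $A$ is nilpotent, contradicting Step 1.

Along a sequence $t\to1$ we thus have $\xi_{B,t}\to\xi_B$ for all $B$. Write $j_1(\xi_B)=(0,A_B)$.

\smallskip
\emph{Step 3. The space $\mathfrak n=\{v\in\fs:v(x_1)=0\}$ is zero.}
Each $v\in\fs$ belongs to $\fa$, with $B=\ad_v$. So $\iota_tv=v-\xi_{\ad_v,t}$ is the element of $\fr$ that agrees with $v$ at $c(t)$. By Step 2, the isomorphisms $\iota_t:\fs\to\fr$ converge to a linear map $\iota$.

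The group $J$ fixes $\fz$ and preserves a nondegenerate form on $\fs/\fz$, and $H/J$ is compact. Hence $H$ acts on $\fs$ with determinant $\pm1$, and $\ad\,\fe$ is traceless on $\fs$. By \eqref{ode}, $\det\iota_t$ is constant. So $\iota$ is an isomorphism. Evaluating at $c(t)$ shows that $[\xi_{B,t},\iota_tv]=\iota_t(Bv)$, whence $[\xi_B,\iota v]=\iota(Bv)$.

For $v\in\mathfrak n$ write $j_1(\iota v)=(0,A_v)$. By Step 1, the form $\mathrm{tr}(A_v^2)$ is negative definite on $\mathfrak n$. Passing to the limit in the formula for the jet of a bracket gives
\[j_1(\iota(Bv))=(0,[A_v,A_B]).\]
So $J$ preserves $\mathfrak n$ and this definite form, and therefore acts trivially on $\mathfrak n$. In other words $\mathfrak n\subset\fz$.

Let $v\in\mathfrak n$. By \eqref{ode}, the fields $\iota_tv$ are everywhere tangent to $\fz$, and so is $r=\iota v$. Thus $r$ is an isotropic Killing field, and $\nabla_rr=0$. Differentiating gives $(\nabla r)^2+\mathrm{Riem}(\cdot,r)r=0$. In the limit $A_v^2=0$, and Step 1 yields $v=0$.

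\smallskip
\emph{Step 4. The point $x_1$ is regular.}
By Step 3, the spaces $\fs(c(t))$ converge to $\fs(x_1)$. By Lemma~\ref{killing}, the skew endomorphism $A_B$ of $T_{x_1}M$ then has image in $\fs(x_1)$, and it sends $X(x_1)$ to $-(BX)(x_1)$ for $X\in\fe$. Suppose that $X\in\fe$ and $q_{x_1}(X,\fs)=0$. Skewness gives $(BX)(x_1)=0$, so $BX=0$ by Step 3. This holds for all $B$, so $X\in\fz$. As $\fe/\fz$ and $\fs$ have the same dimension, their pairing at $x_1$ is perfect.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (a) follows from Proposition~\ref{all}.

For (b), take a smooth Riemannian metric $h$ on $\cH$. By Lemma~\ref{equi}, $G$ acts by uniformly bounded operators on the $L^2$ sections of $\mathrm{Sym}^2\cH^*$. The Ryll-Nardzewski theorem gives a fixed point $\bar h$ in the closed convex hull of the orbit of $h$. It is uniformly positive definite.

To see that $\bar h$ is smooth, view it as a function on $P$. Consider the vector fields on $P$ with $\omega=0$ and $\varpi$ constant. They are $G$-invariant, so by Lemma~\ref{equi} each iterated derivative of $f^*h$ along them is locally bounded, uniformly in $f\in G$. These bounds pass to $\bar h$. Moreover $\bar h$ is $\fe$-invariant, and these fields commute with $\fe$ and span $TP$ together with it. So $\bar h$ is smooth. Finally, a bound on $\Ad_f^{\pm1}|_\fe$ now bounds $Df^{\pm1}$, which proves properness.

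For (c), Lemma~\ref{curv} shows that $\omega$ modulo $\fz$ satisfies the Maurer--Cartan equation. It integrates to an $E$-equivariant map $\widetilde M\to E/Z$. Hence $\widetilde M=E\times_ZL$, where $L$ is the fiber over the identity. This fiber is tangent to $\cH\oplus\fz$, and it is connected because $E/Z$ is simply connected. By Lemma~\ref{killing} and \eqref{ode}, the leaf through $x$ is a component of the common zero set of the fields of $\fa$ that vanish at $x$. So it is totally geodesic.
\end{proof}

\section{The toral case}\label{sec:toral}

We prove Theorem~\ref{toral}. Write $G_0=\Iso_0(M,g)$. Two remarks will be needed.

First, suppose that a space of Killing fields spans a timelike $p$-plane at $x$. Then its centralizer in $\Iso(M,g)$ is compact. Indeed, the centralizer preserves the compact set where the Gram matrix of these fields equals its value at $x$. There it preserves a Euclidean norm, defined by the fields on their span and by $g$ on its orthogonal. In particular, $p$ commuting Killing fields spanning a timelike $p$-plane lie in a compact group.

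Second, the normalizer in $G_0$ of a torus $S\subset G_0$ acts on $S$ through a finite group. Indeed, a finite index subgroup fixes the weights of $S$ in the adjoint representation. It acts by maps $s\mapsto s\,\phi(s)$, where $\phi$ takes values in a central torus of $G_0$. The fundamental group of this torus injects in $\pi_1(G_0)$, on which conjugations act trivially. So $\phi$ is trivial.

\subsection{Choice of the torus}
Let $K\subset G_0$ be a maximal compact subgroup which is timelike at some point, and let $T_K$ be its connected center. Let $N$ be the group of isometries that normalize $K$ and centralize $[K,K]$. Maximal compact subgroups are conjugate and $\mathrm{Out}([K,K])$ is finite, so $NG_0$ has finite index in $\Iso(M,g)$. Let $\rho:N\to\mathrm{Aut}(T_K)$ be the action by conjugation. We shall replace $N$ by open subgroups of finite index several times. To begin with, we make $W=\rho(N)$ torsion free and Zariski connected.

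By the two remarks, $\ker\rho$ is compact and contains $N\cap G_0$. So $\Gamma$ is commensurable with $W$. By maximality, $K$ is the identity component of $NK$. We apply the previous sections to the group $NK$. The group $J$ is not trivial, because $W$ is infinite, and it acts trivially on $[\mathfrak k,\mathfrak k]$.

The fixed space $\ft_K^W$ and the space $\mathfrak m=\sum_{A\in W}(A-1)\ft_K\supset\fs$ are rational. Choose a rational subspace $\ft\supset\mathfrak m$ with
\[\ft_K/\mathfrak m=\ft/\mathfrak m\ \oplus\ (\mathfrak m+\ft_K^W)/\mathfrak m,\]
and let $T$ be the corresponding torus. Then $W$ acts faithfully on $T$, and we can choose $\fe\subset\ft$ in \eqref{defe}. The Lie algebra of $T_0$ is $\ft_0=\mathfrak m\cap\ft_K^W$. As $W$ acts orthogonally on $\ft_K/\fs$, we have $\ft_0\subset\fs$, hence $\ft_0\subset\fz$. It follows that $T_0$ has isotropic orbits. Since a non zero skew map has rank at least two, we also get $\dim\ft/\ft_0\ge\dim\fe/\fz=\dim\fs\ge2$.

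The isotropy algebras of $T$ are rational and finite in number, so $W$ preserves each of them. By Theorem~\ref{main}(a) they inject in $\ft/\fe$, where $W$ is bounded. So $W$ acts on them through finite groups, hence trivially. They thus lie in $\ft_0\subset\fe$ and are zero. This shows that $T$ acts locally freely.

\subsection{The connection and the amalgamated product}
Use the invariant Riemannian metric on $\cH$ to take the orthogonal complement of $\ft(x)\cap\cH_x$ in $\cH_x$. This gives an $N$-invariant Riemannian metric on $M/T$, and a connection form $\eta$ with $f^*\eta=\rho(f)\eta$ for $f\in N$.

On $H^*(M/T;\R)$, the group $N$ preserves a lattice and the $L^2$ norm of harmonic forms. So we may assume that it acts trivially on this space, and also on the group $H_1(M;\Z)/H_1(T;\Z)$, whose real span is $H_1(M/T;\R)$. Let $d\eta=\Omega+d\alpha$ be the Hodge decomposition on $M/T$, with $\Omega$ harmonic and $\alpha$ coexact. Both forms are equivariant. Since $\rho(f)\Omega=f^*\Omega=\Omega$, the values of $\Omega$ lie in $\ft_0$. Replacing $\eta$ by $\eta-\alpha$ proves (a).

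Now $\eta$ is closed modulo $\ft_0$, and $\gamma\mapsto\exp\int_\gamma\eta$ defines a holonomy homomorphism
\[H_1(M;\Z)/H_1(T;\Z)\longrightarrow T/T_0 .\]
Let $T_1/T_0$ be the closure of its image. By equivariance, $W$ acts trivially on $T_1/T_0$; this use of the holonomy comes from \cite[Section 8]{PZ}. The formula $x\mapsto\exp\int_{x_0}^x\eta$ defines a $T$-equivariant map $M\to T/T_1$. Its fiber $L_1$ over the identity satisfies
\[M=T\times_{T_1}L_1,\]
and $\eta$ takes values in the Lie algebra of $T_1$ along $L_1$.

Adding to $\eta$ a suitable closed form on $M/T$ makes the holonomy finite. The same construction for this auxiliary connection proves (b). If $T_0$ is trivial no correction is needed: $T_1$ is fixed by $W$, hence finite, and $L_1$ is horizontal.

\subsection{The group of components}
Let $W'$ be the subgroup of $W$ fixing $T_1$ pointwise. The map $A\mapsto A-1$ embeds $W/W'$ in the finitely generated abelian group $\mathrm{Hom}(T_1/T_0,T_0)$. It remains to prove that $W'$ is arithmetic. Finite presentation then follows from that of arithmetic groups \cite[Chapter 4]{PR}.

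Every $A\in\mathrm{Aut}(T)$ fixing $T_1$ pointwise defines a diffeomorphism $\sigma_A(tx)=A(t)x$, for $t\in T$ and $x\in L_1$. It covers the identity of $M/T$, and $\sigma_A^*\eta=A\eta$. Let $C$ be the group of diffeomorphisms that commute with $T$ and preserve $\eta$ and the metric of $M/T$. It is a compact Lie group, hence real algebraic. If $f\in N$ and $\rho(f)\in W'$, then $f\in\sigma_{\rho(f)}C$.

Through the splitting $TM=\ft\oplus\ker\eta$, the group $\GL(\ft)\times C$ acts on $T$-invariant symmetric $2$-tensors, and $\sigma_A$ acts as $(A,1)$. Let $\Sigma$ be the stabilizer of $g$. The span $V$ of $\GL(\ft)\cdot g$ is finite dimensional, and $\Sigma\subset\GL(\ft)\times C_V$, where $C_V$ is the compact subgroup preserving $V$. So $\Sigma$ is algebraic. Its projection $\Sigma'\subset\GL(\ft)$ has finite index in a real algebraic group. Hence
\[W''=\{A\in\Sigma'\cap\mathrm{Aut}(T):A|_{T_1}=\mathrm{id}\}\]
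is arithmetic, since fixing $T_1$ amounts to a linear condition and a congruence condition.

We have $W'=W\cap W''$, and each $A\in W''$ is induced by an isometry $\sigma_Ac$ with $c\in C$. Now $NG_0$ has finite index in $\Iso(M,g)$. By the second remark, $W$ therefore has finite index in the group induced on $T$ by its whole normalizer. So $W'$ has finite index in $W''$. This completes the proof of Theorem~\ref{toral}.\qed

\section{The Lorentzian case}

\begin{proof}[Proof of Theorem~\ref{lorentz}]
We keep the notation of Section~\ref{sec:toral}. The forms $q_x|_\fe$ are nondegenerate and preserved by the non compact group $J$, so they are Lorentzian. By the structure of algebraic subgroups of a Lorentz group, there are three possibilities for $J$. It is the group $\mathrm{SO}_0$ of a Lorentzian subspace, or a group $V\cong\R^r$ of null rotations with $r\ge1$, or the semi-direct product of such a $V$ with a group of boosts.

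In the first and third cases $\fs$ is nondegenerate. Then $\fz=0$, $\fe=\fs$, the torus $T_0$ is trivial, and the $J$-invariant forms on $\fe$ are proportional. Put $\fe'=\ft\cap\ff$. The group $W$ preserves a Lorentz form on $\fe$ and a Euclidean one on $\fe'$. A discrete subgroup of a Lorentz group which fixes an isotropic line is virtually abelian, so the third case does not occur.

Thus $J=\mathrm{SO}_0(\fe)$. Since $W=W'$, we have $J\subset\Sigma'$. Unipotent and split subgroups of $\Sigma'$ lift to subgroups of the same kind in $\Sigma$, and these project trivially to $C$. So $g$, as a form on $\fe\oplus\fe'\oplus\ker\eta$, is $J$-invariant. This gives the normal form (i).

In the second case, the eigenvalues of the elements of $W$ have modulus one. By Kronecker's theorem they are roots of unity, so $W$ is virtually unipotent. Being Zariski connected, it is a lattice in $J$, and $\ft=\fe$. Here $\dim\fs=r+1$ and $\dim\fz=1$, so $\dim\fe=r+2$. In suitable coordinates $\fz$ is the last axis, and the $J$-invariant forms are spanned by
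\[2\omega_0\omega_{r+1}+\omega_1^2+\dots+\omega_r^2\qquad\text{and}\qquad\omega_0^2 .\]
Together with Lemma~\ref{curv}, this gives (ii).

Finally, choose a $W$-invariant Lorentz form $q$ outside the countably many proper subspaces of $W$-invariant forms that are fixed by some integer matrix. Then $\mathrm O(q,\Z)$ preserves all $W$-invariant forms. So it lies in $\mathrm O(\fe)\times\mathrm O(\fe')$ in case (i), and in the stabilizer of $\omega_0^2$ in $\mathrm O(q)$ in case (ii). These groups contain the Zariski closure of $W$ cocompactly. The group $W$ is a lattice in this closure; in case (i) this is the Borel--Harish-Chandra theorem \cite[Chapter 4]{PR}, since the integer points are Zariski dense. Hence $W$ has finite index in $\mathrm O(q,\Z)$.
\end{proof}

\section{Examples}\label{sec:ex}

We shall use that a compact connected Lie group acting effectively on a closed aspherical manifold is a torus, whose fundamental group injects in the center of that of the manifold \cite{CR}.

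\begin{example}[No toral factor]
The nilmanifold of signature $(3,3)$ in the Introduction is homogeneous, and $\Gamma$ is infinite because $\SL(3,\Z)$ acts faithfully on $H_1(M;\R)$. The center of $\pi_1(M)$ maps to zero in this space. So no torus acting on $M$ admits an equivariant map from $M$ onto one of its quotients of positive dimension, and Theorem~\ref{toral}(b) fails.
\end{example}

\begin{example}[Non compact leaves]\label{magnetic}
Let $M^5$ be the quotient of $\R^5\ni(u,y,z,s,v)$ by the unit translations in $u,y,z,v$ and by the map $(s,v)\mapsto(s+1,v-z)$. Fix an irrational number $c$, and put
\[\beta=dy+c\,dz,\qquad\theta=dv+s\,dz,\qquad g_c=2\,du\,\theta+\beta^2+dz^2+ds^2 .\]
The translations in $u,y,v$ form a torus $\T^3$ of isometries with Lorentzian orbits. The map
\[f(u,y,z,s,v)=(u,\ y+2u,\ z,\ s-2c,\ v-2y-2u)\]
descends to $M^5$. It satisfies $f^*\beta=\beta+2du$ and $f^*\theta=\theta-2\beta-2du$, so it is an isometry. It acts on $\T^3$ by a parabolic matrix $A_0$.

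The distribution $\cH\oplus\fz$ is $\ker du\cap\ker\beta$. Its leaves are not compact, contrary to \cite[Lemma 9.2]{PZ}. It consists exactly of the vectors with bounded orbit under $Df$, so it does not depend on the metric. Now consider a map of an amalgamated product induced by a parabolic automorphism of a Lorentz torus and an isometry of a compact Riemannian manifold. Its bounded vectors are tangent to a foliation with compact leaves. So no power of $f$ has this form, on any finite cover.
\end{example}

\begin{example}[A non arithmetic group in index two]
Let $A_1\in\SL(4,\Z)$ be the companion matrix of $x^4-x^3-x^2-x+1$. In coordinates $(a,a',\zeta)\in\R^2\times\mathbb C$ it is diagonal, with entries $\lambda$, $\lambda^{-1}$, $e^{4\pi ic}$, where $c$ is irrational. Use this $c$ in Example~\ref{magnetic}, and give $M^5\times\T^4$ the metric
\[g_c+da\,da'+|d\zeta|^2+\tfrac12\mathrm{Re}\big(e^{4\pi is}d\zeta^2\big).\]
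It has index two and is preserved by $(f,A_1)$. The center of the fundamental group has rank seven, so Section~\ref{sec:toral} gives $K=T=\T^3\times\T^4$. The Zariski closure of $W$ contains the unipotent part $(A_0,1)$ of $(A_0,A_1)$.

Suppose that an isometry $h$ induces $(A_0^m,1)$. It preserves the function $e^{4\pi is}$, which can be read off the Gauss map. It also preserves the orthogonal of the orbits, so $h^*du=du$ and $h^*\theta=\theta-2m\beta-2m^2du$. After squaring $h$ and composing it with an element of $T$, we may assume that it preserves the torus $\{u=s=0\}$. There $\theta=dv$ has integral periods, hence so has $2m\beta$. Thus $m=0$, and $W$ is not arithmetic.
\end{example}

\begin{example}[Both kinds of non compactness]
Consider the Lie algebra with basis $S,X,Y,Z,V$ and non zero brackets $[S,X]=2\pi Y$, $[S,Y]=-2\pi X$, $[X,Y]=Z$. It carries the invariant Lorentz form whose non zero products are
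\[\langle S,Z\rangle=\langle V,V\rangle=1,\qquad\langle X,X\rangle=\langle Y,Y\rangle=\tfrac1{2\pi}.\]
The exponentials of the basis vectors generate a cocompact lattice $\Lambda$ in the simply connected group $E$. The manifold $E/\Lambda$ has an everywhere timelike Killing field, and $\Iso_0$ is not compact since $\Ad(E)$ is unbounded.

The automorphism $S\mapsto S+2V-2Z$, $V\mapsto V-2Z$, fixing $X,Y,Z$, is isometric and preserves $\Lambda$. It acts with infinite order on $H_1(E/\Lambda;\R)$. So $\Gamma$ is infinite too, contrary to \cite[Proposition 4.1]{PZ}.
\end{example}

\section{Proof of Corollary~\ref{simply}}

Apply Theorem~\ref{main} to $G=\Iso(M,g)$. The group $\pi_1(M)$ acts linearly on $\fa$ and preserves the projection $\fa\to\fj$. If its image is finite, averaging shows that each $B\in\fj$ is induced on $\fe$ by a Killing field of $M$. Then the closed group $\Ad(G)|_\fe$ lies between $J|_\fe$ and $H|_\fe$, so it has finitely many components. The kernel of $G\to\GL(\fe)$ is compact, so $\Gamma$ is finite.

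If $\pi_1(M)$ is finite, the simply connected group $E/Z$ is compact, by Theorem~\ref{main}(c). Its automorphism group is then compact, and $J$ acts trivially on $\fe/\fz$. So $\fs=\fz$, and $\fs(x)$ is an isotropic subspace whose dimension is that of the semisimple group $E/Z$. If $p\le2$, this dimension must be zero. Then $\fe=0$ and $G$ is compact.

For $p=3$ we use an example of the type given in \cite{BGZ2}. Let $M=\mathrm{SU}(2)\times(\mathbb S^3)^3$. Let $\theta$ be the left Maurer--Cartan form of the first factor, with values in $\mathfrak{su}(2)=\R^3$. Let $\eta$ be a connection form on the Hopf bundle $(\mathbb S^3)^3\to(\mathbb S^2)^3$, with group $\T^3$, and let $\bar g$ be a Riemannian metric on its base. The metric $2\langle\theta,\eta\rangle+\bar g$ has index three, and $\mathrm{SU}(2)\times\T^3$ is timelike everywhere. For $v\in\R^3$, the map
\[(k,x)\longmapsto\big(k,\exp_{\T^3}(\Ad_k^{-1}v)\,x\big)\]
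changes $\eta$ by $-[\theta,\Ad_k^{-1}v]$, which is orthogonal to $\theta$. So it is an isometry, and its derivative is unbounded as $v\to\infty$.\qed

\end{document}
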